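\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\lambda}
\def\hc{\hat\chi}
\def\ov{\overline}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Quasiconformal straightening for families of parabolic-like mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the straightening map $\chi$ of an analytic family of degree $2$ parabolic-like mappings is either constant or locally the restriction of a quasiregular map. The family need not be nice. If it is proper, has degree one and ends at a simple root, then $\chi$ is the restriction of a quasiconformal homeomorphism of the plane. As applications, the two baby $M_1$ of the family $z+az^2+z^3$ and the modular Mandelbrot set are quasiconformal images of $M_1$, roots included.
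\end{abstract}

\section{Introduction}

Douady and Hubbard \cite{DH} explained the small copies of the Mandelbrot set $M$ by straightening families of quadratic-like maps. Lyubich \cite{Ly} proved that the resulting homeomorphisms are quasiconformal, except at the roots of satellite copies. Those roots are delicate: two satellite copies are quasiconformally equivalent if and only if their rotation numbers have the same denominator \cite{LP1,LP2}. Lomonaco \cite{L1} introduced the following parabolic counterpart of a quadratic-like map.

\begin{defi}
A \emph{parabolic-like map of degree $2$} is a proper holomorphic map $f:U'\to U$ of degree $2$, with a parabolic fixed point $z_0$ of multiplier $1$ and a \emph{dividing arc} $\gamma:[-1,1]\to\ov U$, subject to the following conditions.
\begin{itemize}
\item $U'$, $U$ and $U\cup U'$ are discs in $\C$, and $U'\not\subset U$.
\item $\gamma(0)=z_0$ and $\gamma(\pm1)\in\partial U$. The two halves $\gamma_\pm$ are $C^1$ and lie in repelling petals. We have $f(\gamma(t))=\gamma(2t)$ for $|t|\le 1/2$, and $\gamma(t)\notin U'$ for $|t|\ge1/2$.
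\item $\gamma$ cuts $U$ into $\Omega,\Delta$ and $U'$ into $\Omega',\Delta'$. Here $\Omega'\subset\Omega$, $\Omega'\Subset U$, $f:\Delta'\to\Delta$ is an isomorphism, and $\Delta'$ contains an attracting petal.
\end{itemize}
The filled Julia set $K_f$ consists of the points whose orbit stays in $\Omega'\cup\{z_0\}$.
\end{defi}

By the Straightening Theorem of \cite{L1}, such a map is hybrid equivalent to some $P_A(z)=z+1/z+A$, and $B=1-A^2$ is unique when $K_f$ is connected. The connectedness locus in the $B$-plane is the parabolic Mandelbrot set $M_1$, and $B=1$ is its \emph{root}. So a family $(f_\la)_{\la\in\Lambda}$ with connectedness locus $M_f$ has a straightening map $\chi:M_f\to M_1$.

The main theorem of \cite{L2} says that $\chi$ is a branched covering of $M_1\setminus\{1\}$ if the family is proper and \emph{nice}, that is, if the dividing arcs and the ranges move holomorphically. It gives two homeomorphic copies of $M_1$ in the cubic family $C_a(z)=z+az^2+z^3$. Bullett and Lomonaco \cite{BL3} proved by related methods that the modular Mandelbrot set $M_\Gamma$ is homeomorphic to $M_1$. In both papers quasiregularity is obtained off the connectedness locus, while on its boundary only continuity is obtained. Petersen and Roesch \cite{PR} proved that $M_1$ is homeomorphic to $M$, but their homeomorphism has no quasiconformal extension near any boundary point. Thus it cannot be used to transfer Lyubich's theorem.

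In this paper we drop niceness and prove that \emph{$\chi$ is quasiregular across $\partial M_f$} (Theorem \ref{A}). We then prove that \emph{it remains quasiconformal at a simple root} (Theorem \ref{B}). Consequently the two cubic copies and $M_\Gamma$ are images of $M_1$ under quasiconformal homeomorphisms of the plane (Corollary \ref{C}).

Several ideas come from earlier work. Tubings, and the use of rigidity and local degrees, are from \cite{DH,L2}. Viewing $\chi$ as a holonomy along hybrid classes is due to Lyubich \cite{Ly}. For quadratic-like maps, Lomonaco and Petersen \cite{LP2} bound the dilatation of this holonomy by that of a dynamical conjugacy, and they use rectifying coordinates of a vector field near a root. Pinched maps appear in \cite{BLLM} and its references, and the flat geometry of polynomial vector fields in \cite{DES}. We do not use Lyubich's space of germs: the holonomy is built in a family with two complex parameters.

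\section{Definitions and statement of the results}

\subsection{Analytic families}

\begin{defi}\label{family}
Let $\Lambda\subset\C$ be a domain. A family $(f_\la,U'_\la,U_\la,\gamma_\la)_{\la\in\Lambda}$ of degree $2$ parabolic-like maps is \emph{analytic} if:
\begin{enumerate}
\item $\{(\la,z):z\in U'_\la\}$ is open, and $f_\la(z)$ is holomorphic on it;
\item the arcs $\gamma_\la$, with their parabolic points $z_\la$, move continuously;
\item no filled Julia set $K_\la$ contains an attracting petal of $z_\la$.
\end{enumerate}
It is \emph{proper} if $M_f\neq\emptyset$ and $\chi(\la)\to1$ whenever $\la\in M_f$ leaves every compact subset of $\Lambda$.
\end{defi}

Condition 3 only discards the case $\chi\equiv1$ of \cite{L2}. Every other nice family is analytic in this sense.

A \emph{hybrid conjugacy} will mean a quasiconformal map $\varphi$ between neighbourhoods of two filled Julia sets, which conjugates the dynamics on these sets and has $\bar\partial\varphi=0$ almost everywhere on the first. The conjugacies of \cite{L1,BL1,BL3} have these properties.

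\subsection{Pinched maps and simple roots}

A \emph{pinched map} is a continuous map $f:\ov{V'}\to\ov V$ between closed Jordan discs in $\Ch$, proper and holomorphic of degree $2$ from $V'$ to $V$, such that $\ov{V'}\subset V\cup\{p\}$ for a fixed point $p\in\partial V$. We set $K_f=\bigcap_j f^{-j}(\ov V)$.

Suppose that $f$ extends holomorphically across $\partial V'$, without critical points there, and that $p=0$ and $f(z)=z+cz^{n+1}+\cdots$ with $c\ne0$. In the coordinate $\tau=-1/(ncz^n)$ the map is $\tau+1+o(1)$. We call $f$ \emph{straight} if $\partial V\setminus\{p\}$ is smooth and $V$ is a sector near $p$, each side of which makes an angle $\alpha/n$ with the nearest repelling direction inside $V$. Here $0<\alpha<\pi/2$. The sides are then rays $\arg\tau=\pm\beta$, where $\beta=\pi-\alpha$.

An end of $\partial V$ which is a Lipschitz graph over the imaginary $\tau$-axis can be \emph{bent} inwards, far out, along any other such graph. The map stays pinched, because it is close to $\tau+1$. So we may take $\alpha$ as small as we wish.

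\begin{defi}\label{root}
An analytic family has a \emph{simple root} at $\la_*\in\C\cap\partial\Lambda$ if it extends to a holomorphic map $F_\la(z)$ on a larger open subset of $\C^2$, with the following three properties.
\begin{enumerate}
\item[(R1)] $F_{\la_*}$ has a straight pinched restriction, and $V$ contains exactly one attracting direction of $p$.
\item[(R2)] The point $p$ persists. If we place it at $0$, then $F_\la(z)=z+c(\la)z^{k+1}+\cdots$, where $k\ge1$ and $c$ has a simple zero at $\la_*$.
\end{enumerate}
After affine changes of $\la$ and $z$, we have $\la_*=0$, the attracting direction in $V$ is the positive axis, and for some $m\ge1$
\begin{equation}\label{normal}
F_\la(z)=z+z^{k+1}\bigl(\la-z^m+O(|z|^{m+1}+|\la z|+|\la|^2)\bigr).
\end{equation}
Put $n=k+m$ and $\eta=\la^{1/m}$ (principal branch). There is a fixed point $q_\la=\eta+O(\eta^2)$ of multiplier $1-\omega(\la)$, where $\omega=m\eta^n(1+O(\eta))$.
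\begin{enumerate}
\item[(R3)] There is a sequence of positive $\la\to0$ in $\Lambda$ with $q_\la\in K_\la$.
\end{enumerate}
\end{defi}

By Proposition \ref{pinch} below, (R1) holds if $F_{\la_*}$ is parabolic-like with one petal in its filled Julia set. Condition (R2) is a transversality condition, and (R3) says that the main hyperbolic component of the family ends at $\la_*$.

\subsection{Tools}

We write $w^\kappa$ for the quasiconformal map of $\Ch$ with Beltrami coefficient $\kappa$ which fixes $0,1,\infty$. It depends holomorphically on $\kappa$. Conversely, a holomorphic motion is quasiconformal, with holomorphically varying Beltrami coefficient \cite{BR}, and over a disc it extends to $\Ch$ \cite{Sl}. We use three more standard facts.
\begin{enumerate}
\item[(T1)] Let $u_\la,v_\la$ be holomorphic families of quasiconformal maps and $g$ a fixed continuous map. If each $u_\la\circ g\circ v_\la^{-1}$ is holomorphic, then it is holomorphic in $(\la,z)$.
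\item[(T2)] Let $T_\la$ be a holomorphic family of quasiconformal maps over a disc and $y(\la)$ a holomorphic function. Then $\la\mapsto T_\la^{-1}(y(\la))$ is constant or locally quasiregular \cite[Ch.~IV]{DH}.
\item[(T3)] Let a homeomorphism be quasiconformal off a closed set $X$, and agree on $X$ with a map that is quasiconformal near $X$. Then it is quasiconformal, and the two maps have the same derivatives almost everywhere on $X$ \cite{Ri}, \cite[Lemma 2]{DH}.
\end{enumerate}

By \cite{PR} and the corresponding facts for $M$, the set $M_1$ is a full continuum and $M_1\setminus\{1\}$ is connected. Moreover $1$ has arbitrarily small neighbourhoods in $M_1$ which stay connected when $1$ is removed.

\subsection{Overview and main results}

In Section \ref{tub} we replace parabolic-like maps by pinched maps and construct tubings for them. In Section \ref{prop} we join a family to the model family $P_A$ and estimate the holonomy. In Section \ref{ext} we construct tubings of uniformly bounded dilatation in sectors at the root, and glue the local extensions of $\chi$. The results are as follows.

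\begin{teor}\label{A}
For an analytic family of degree $2$ parabolic-like maps, either $\chi$ is constant, or every point of $M_f$ has a neighbourhood $N$ on which $\chi$ extends to a nonconstant quasiregular map $g$ with $g^{-1}(M_1)=M_f\cap N$. The map $\chi$ is holomorphic on the interior of $M_f$. If the family is proper, then $\chi:M_f\to M_1\setminus\{1\}$ is a branched covering of finite degree $\mathcal D\ge1$.
\end{teor}

\begin{teor}\label{B}
Let a proper analytic family have a simple root at $\la_*$. Then there is a quasiconformal homeomorphism $H$ of $\C$ with $H(\la_*)=1$, such that $H^{-1}(B)\in M_f$ and $\chi(H^{-1}(B))=B$ for all $B\in M_1\setminus\{1\}$ near $1$. If $\mathcal D=1$, then $H$ can be chosen so that
$$H(M_f\cup\{\la_*\})=M_1\quad\text{and}\quad H=\chi\text{ on }M_f.$$
\end{teor}

\begin{cor}\label{C}
The straightening maps of the two baby $M_1$ in the family $C_a$, and the homeomorphism $M_\Gamma\to M_1$ of \cite{BL3}, extend to quasiconformal homeomorphisms of $\C$.
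\end{cor}

Some hypothesis at the root is necessary (Remark \ref{cusp}). We do not decide what happens when the coefficient $c$ in (R2) has a multiple zero.

\section{Tubings}\label{tub}

\subsection{The model}

Fix $\beta\in(\pi/2,\pi)$. Let $\Sigma=\{\re\tau>\sigma(\im\tau)\}$, where $\sigma$ is smooth, $\sigma(0)=1/2$ and $\sigma(y)=|y|\cot\beta$ for $|y|\ge1$. For $A\ne0$ let $K_A$ be the complement of the parabolic basin of $P_A$. When the critical point $1$ lies in the basin, let $\phi_A$ be the attracting Fatou coordinate with $\phi_A(1)=0$.

Let $\mathcal P$ be the set of $A\ne0$ for which $\phi_A$ has an inverse branch $\psi_A$ near $\ov\Sigma$ satisfying
$$\psi_A(\tau+1)=P_A(\psi_A(\tau)),\qquad\psi_A(1)=A+2,\qquad A-2\notin\psi_A(\ov\Sigma).$$
Near $\infty$ this branch is the usual inverse Fatou coordinate, so $\psi_A'\to A$. On compact sets it persists by the implicit function theorem. Hence $\mathcal P$ is open and $\psi_A$ is holomorphic in $A$.

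If $A\neq0$ and $-1\in K_A$, then $P_A$ on its basin is conformally conjugate to the Blaschke product $\mathcal B(z)=(3z^2+1)/(z^2+3)$ on $\D$ \cite{L1}, and $A\in\mathcal P$. Call $\mathcal M$ the set of these $A$. The map $A\mapsto1-A^2$ sends $\mathcal M$ bijectively to $M_1\setminus\{1\}$, and sends $\mathcal P\setminus\mathcal M$ outside $M_1$.

Put $\Pi_A=\psi_A(\Sigma)$ and $E_A=P_A^{-1}(\ov{\Pi_A})$. The set $E_A$ is a closed quasidisc with corners at $0$ and $\infty$. For the reference parameter $A=1$ we write $h=P_1$, $\Pi$, $E$, and
$$W=\Ch\setminus\ov\Pi,\qquad W'=\Ch\setminus E,\qquad Q=W\setminus\ov{W'}.$$
Then $h:\ov{W'}\to\ov W$ is a pinched map. We call $C=\psi_1((\Sigma-1/4)\setminus\ov\Sigma)\subset Q$ the \emph{collar}. The map $\psi_A\circ\psi_1^{-1}$ lifts to a conformal conjugacy $e_A:E\to E_A$, which fixes $0,1,\infty$ and is holomorphic in $A$.

For a Beltrami coefficient $\mu$ on $E$, let $\mu^A$ be the coefficient equal to $(e_A)_*\mu$ on $E_A$, pulled back by first entry to the rest of the basin, and zero on $K_A$. Set
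$$G(\mu,A)=w^{\mu^A}\circ e_A:E\to\Ch .$$
For fixed $A$, this map is holomorphic in $\mu$.

\subsection{Straightening}

A \emph{tubing} of a pinched map $f$ is a quasiconformal homeomorphism $T$ of $\Ch$ with $T(W)=V$, $T(W')=V'$ and $T\circ h=f\circ T$ on $\partial W'$. Only $T|_E$ matters, and we denote its Beltrami coefficient by $\mu$.

\begin{prop}\label{str}
Let $f$ be a pinched map with a fixed point in $V'$ and a tubing $T$, conjugated so that $T$ fixes $0,1,\infty$. There is a unique $A\in\mathcal P$ with $G(\mu,A)=T$ on $E$. The map $\Psi=(w^{\mu^A})^{-1}$ is a hybrid conjugacy from $f$ to $P_A$, and it conjugates on all of $\ov{V'}$.
\end{prop}

\begin{proof}
Let $\tilde f$ be $f$ on $V'$ and $ThT^{-1}$ on $T(E)$. It is quasiregular of degree $2$. Push the standard complex structure to $T(E)$ by $T$, pull it back by $f$, and keep the standard structure on $K_f$. The result is $\tilde f$-invariant. Let $\Psi$ integrate it and fix $0,1,\infty$. Then $\Psi\tilde f\Psi^{-1}(z)=c(z+1/z)+A$.

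Orbits in $\Psi T(\Pi)$ tend to $\infty$ and their orbit space is $\C/\Z$. This cylinder does not embed in a torus, so $\infty$ is not attracting, and the Snail Lemma gives $c=1$. There is a second fixed point, so $A\neq0$. Uniqueness of Fatou coordinates gives $A\in\mathcal P$ and $\Psi T=e_A$. Hence $\Psi^{-1}=w^{\mu^A}$ and $\Psi(K_f)=K_A$.

Conversely, let $G(\mu,A)=T$ and $w=w^{\mu^A}$. Then $wP_Aw^{-1}$ equals $\tilde f$ on $T(E)$. On $V'$ it is holomorphic with the boundary values of $f$, so it equals $f$. Thus $w^{-1}$ integrates the above structure and equals $\Psi$.
\end{proof}

\begin{remark}\label{same}
By straightening, for a parabolic-like map or a pinched map with a tubing, $K_f$ is full and $\partial K_f$ is the closure of the set of iterated preimages of the parabolic point. So two such restrictions of one plane map have the same filled Julia set if they have the same parabolic point and the map is at most two-to-one on the union of their filled Julia sets.
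\end{remark}

\subsection{Uniqueness}

\begin{prop}\label{disp}
Let $X$ be a nondegenerate full continuum and $x\in X$. Let $g$ be a quasiconformal embedding of a neighbourhood of $x$ which fixes the points of $X$. Then the hyperbolic distance from $z$ to $g(z)$ in $\Ch\setminus X$ is bounded for $z\notin X$ near $x$.
\end{prop}

\begin{proof}
Suppose that it is unbounded along $z_j\to x$. Move $z_j$ to $0$ and rescale so that its distance to $X$ is $1$. Along a subsequence, the rescaled sets converge to a continuum $X_\infty\ni\infty$, and the rescaled maps converge to a quasiconformal homeomorphism $g_\infty$ of $\Ch$ fixing $X_\infty$ pointwise.

Let $O$ be the component of $\Ch\setminus X_\infty$ containing $0$. Suppose $g_\infty(O)\neq O$. Then the map equal to $g_\infty$ on $O$ and to the identity elsewhere omits $O$, so it has degree $0$. But it covers $g_\infty(O)$ twice with positive orientation, which is absurd. So some path joins $0$ to $g_\infty(0)$ in $O$. Near $X$ the hyperbolic metric is comparable to $|dz|/\mathrm{dist}(z,X)$, so this path bounds the distances in question.
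\end{proof}

\begin{prop}\label{uniq}
If $A,A'\in\mathcal M$ and $\varphi$ is a hybrid conjugacy from $P_A$ to $P_{A'}$, then $A=A'$.
\end{prop}

\begin{proof}
Let $R,R'$ be the Riemann maps of the basins which conjugate $\mathcal B$ to $P_A,P_{A'}$. The map $R'^{-1}\varphi R$ is quasiconformal near the unit circle and extends to it. Near each noncritical point of $K_A$, the maps $\varphi P_A$ and $P_{A'}\varphi$ are at bounded hyperbolic distance by Proposition \ref{disp}. Apply this along almost every radius: the circle map commutes with $\mathcal B$. Since $\mathcal B$ is conjugate to angle doubling, the circle map is the identity.

So $\varphi$ and $R'R^{-1}$ are at bounded hyperbolic distance near $K_A$. The map equal to $\varphi$ on $K_A$ and to $R'R^{-1}$ elsewhere is therefore a homeomorphism. It is conformal by (T3), and it fixes $\pm1$ and $\infty$. So it is the identity.
\end{proof}

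\subsection{Holomorphic tubings}

Consider pinched maps $f_\la$ over a connected complex manifold, holomorphic in $(\la,z)$, each with a fixed point in $V'_\la$. Tubings $T_\la$ form a \emph{holomorphic tubing} if $T_\la(x)$ is holomorphic in $\la$ for every $x\in E$. Their coefficients $\mu_\la$ are then holomorphic in $\la$. We write $\hc(\la)\in\mathcal P$ for the parameter given by Proposition \ref{str}.

A holomorphic tubing is \emph{admissible} if it satisfies two further conditions. First, $T_\la(x)$ is smooth in $(\la,x)$ and a local diffeomorphism in $x$, for $x\in Q$. Second, $T_\la$ is conformal on $C$ near $\infty$, locally uniformly in $\la$.

We now reduce the construction of tubings to a problem at the parabolic point. Let $f_0$ be straight with $p=0$. Let $f_\la$ be a holomorphic perturbation of $f_0$ near $\ov{V_0'}$, with $f_\la(0)=0$. Let $S\subset\C$ be open with $0\in\ov S$. For small $\delta$ and large $R$, consider the sector $\{|\tau|\ge R,\ |\arg\tau|\le\beta+\delta\}$ and its two \emph{bands} $|\arg\tau\mp\beta|\le\delta$.

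\begin{defi}\label{ends}
\emph{End charts} over $S$ are orientation preserving embeddings $\theta_\la$ of this sector in $\C^*$, for $\la\in S\cup\{0\}$, such that:
\begin{enumerate}
\item[(a)] $\theta_\la(\tau)$ is smooth in $(\la,\tau)$ and holomorphic in $\la\in S$, and $\theta_\la\to\theta_0$ in $C^1_{loc}$ as $\la\to0$;
\item[(b)] uniformly in $\la$, $\theta_\la(\tau)\to0$ as $\tau\to\infty$, and $\log\theta_\la\in\C/2\pi i\Z$ is a bi-Lipschitz function of $\log\tau$;
\item[(c)] on the bands $\theta_\la$ is conformal, and $\theta_\la^{-1}f_\la\theta_\la(\tau)=\tau+1+o(1)$ as $(\la,\tau)\to(0,\infty)$;
\item[(d)] near $0$, the set $\theta_0(\ov\Sigma)\cup\{0\}$ is the complement of $V_0$.
\end{enumerate}
\end{defi}

\begin{prop}\label{build}
Suppose that end charts exist. Then for $\la\in S$ near $0$, the map $f_\la$ has a pinched restriction close to $f_0$, with a tubing $T_\la$. These tubings are holomorphic in $\la$, satisfy the admissibility conditions, and have $\sup_\la\|\mu_\la\|_{L^\infty(Q)}<1$. Near $0$, the complement of $V_\la$ is $\theta_\la(\ov\Sigma)\cup\{0\}$.
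\end{prop}

\begin{proof}
Near $\infty$, the coordinate $\tau=\phi_1(x)$ identifies $E$ with $\ov\Sigma-1$. Let $\tilde F_\la=\theta_\la^{-1}f_\la\theta_\la$. Let $\rho$ be smooth with bounded gradient, equal to $0$ on $\Sigma-1/2$ and to $1$ off $\Sigma-3/4$. Define
\begin{align}
T_\la&=\theta_\la\bigl(\tau+\rho(\tau)(\tilde F_\la^{-1}(\tau+1)-\tau)\bigr)&&\text{near }\infty,\label{inf}\\
T_\la&=f_\la^{-1}\circ T_\la\circ h&&\text{near }0,\label{zero}
\end{align}
where $f_\la^{-1}$ is the branch which does not fix $0$. By (c) and Cauchy's estimates, the argument of $\theta_\la$ in \eqref{inf} is $C^1$-close to $\tau$. So on fixed neighbourhoods of $0$ and $\infty$ in $E$, these are uniformly quasiconformal embeddings. They are holomorphic in $\la$, equivariant on $\partial W'$, and conformal on $C$.

For $\la=0$, extend the map to a diffeomorphism from a neighbourhood of $\partial W\setminus\{\infty\}$ to one of $\partial V_0\setminus\{0\}$. Define it near $\partial W'$ by lifting, and fill in the two remaining discs by diffeomorphisms. This gives $T_0$.

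For $\la\ne0$, first patch \eqref{inf} to $T_0$ with a fixed cutoff function, and call the result $T^1_\la$. Then patch $T^1_\la$, with another fixed cutoff function, to $f_\la^{-1}T^1_\la h$ near $\partial W'$ and near $0$. Away from $0$ and $\infty$, the resulting map $T_\la$ is $C^1$-close to $T_0$. It is uniformly close to $T_0$ on $E$, and injective on fixed neighbourhoods of $0$ and $\infty$. So it is an embedding, with uniformly bounded dilatation on $Q$.

By (b), the curve $T_\la(\partial W')$ satisfies Ahlfors' three-point condition, so $T_\la$ extends quasiconformally to $\Ch$. Finally $f_\la$ maps $T_\la(\partial W')$ two-to-one onto $T_\la(\partial W)$. By the argument principle it is a pinched map between the enclosed domains.
\end{proof}

If $f_\la(z)=z+c(\la)z^{n+1}+\cdots$ with $c(0)\ne0$, then end charts exist over a full neighbourhood of $0$, and can be taken independent of $\la$. Indeed, invert the coordinate $\tau$ of $f_0$ on the bands, and interpolate the argument of $z$ monotonically between them.

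\subsection{Tubings for analytic families}

\begin{prop}\label{pinch}
Every degree $2$ parabolic-like map has a straight pinched restriction with $\ov{V'}\subset U'$ and $p=z_0$. The attracting directions in $V$ are those of the petals in $K_f$.
\end{prop}

\begin{proof}
Choose a Jordan domain $U_1\Subset U$ which contains $\ov{\Omega'}$ and the critical value, and whose boundary crosses $\gamma$ exactly twice. The critical value is not in $\Delta$, since points of $\Delta$ have a simple preimage.

In a repelling Fatou coordinate, $\gamma_+$ is the left part of a periodic curve. Make it horizontal by a homeomorphism which commutes with the unit translation and is the identity far from the curve. Say that $\Delta$ lies above it. From the point $\gamma_+\cap\partial U_1$, draw to the left a strictly rising graph. Let it rise so slowly that it stays in $\Delta$ until it is close to $z_0$, and then let it join the required ray. Call $R_+$ the region between the graph and $\gamma_+$. The branch $f^{-1}:\Delta\to\Delta'$ is translation by $-1$, so it sends $\ov{R_+}$ into $R_+\cup\gamma_+$. Define $R_-$ similarly, disjoint from $R_+$.

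Let $V$ be the interior of the closure of $(U_1\cap\Omega)\cup R_+\cup R_-$, and let $V'=f^{-1}(V)$. All preimages of points of $\ov V$ that are not in $\Delta'$ lie in $\ov{\Omega'}$. Hence $\ov{V'}\subset V\cup\{z_0\}$. This inclusion survives a small smoothing of the compact part of $\partial V$. The last assertion holds because $R_\pm$ contain no attracting direction.
\end{proof}

\begin{prop}\label{local}
Near each parameter, an analytic family restricts to a family of pinched maps with an admissible tubing and the same filled Julia sets.
\end{prop}

\begin{proof}
Let the parameter be $0$. The point $z_\la$ is a continuous root of a holomorphic equation, so it is holomorphic, and we move it to $0$. We first show that the number $n(\la)$ of attracting petals is locally constant.

Let $g_\la$ be the local inverse of $f_\la$ on a small fixed disc about $0$. There is no petal in $K_0$, so near $0$ the set $\Omega_0$ is a strip between $\gamma_+$ and $\gamma_-$ in one repelling petal. Cut off a small end $N_0$ of this strip by a crosscut, whose image under $g_0$ is a crosscut of $N_0$ disjoint from it. By continuity of the arcs, for small $\la$ a nearby crosscut and $\gamma_\la$ bound a domain $N_\la$ with $g_\la(N_\la)\subset N_\la$. All these domains contain a common point $x$.

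Since $N_\la$ meets a repelling petal, Vitali's theorem gives $g_\la^j\to0$ on $N_\la$. Hence the positive harmonic functions $\la\mapsto-\log|g^j_\la(x)|/\log j$ converge pointwise to $1/n(\la)$. By Harnack's inequality the limit is continuous, so it is constant.

Now Propositions \ref{pinch} and \ref{build} give the pinched maps and their tubings. The restriction of $f_0$ is not conjugate to $P_0$, since $V_0$ contains no attracting direction. By the proof of Proposition \ref{str} it has a fixed point in $V_0'$, and this fixed point persists. For small $\la$ we have $\ov{V'_\la}\subset U'_\la$, so Remark \ref{same} applies.
\end{proof}

\section{Properties of the map $\chi$}\label{prop}

In this section $f_\la$ is a family of pinched maps with a holomorphic tubing, normalized to fix $0,1,\infty$. By Proposition \ref{str},
\begin{equation}\label{fibre}
\hc(\la)=A\iff G(\mu_\la,A)(x)=T_\la(x)\ \text{ for all }x\in E.
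\end{equation}
In particular, \emph{every fibre of $\hc$ is an analytic set}.

\subsection{Continuity and local degree}

\begin{prop}\label{cont}
The map $\hc$ is continuous, and it is holomorphic on $\hc^{-1}(\operatorname{int}\mathcal M)$.
\end{prop}

\begin{proof}
Let $\la_j\to\la$ and $A=\hc(\la)$. Along a subsequence, the maps $\Psi_{\la_j}$ converge to a quasiconformal map $\tilde\Psi$, and $\hc(\la_j)\to A'$. The map $\tilde\Psi\Psi_\la^{-1}$ conjugates $P_A$ to $P_{A'}$. It is conformal on the interior of $E_A$, hence on the basin. So its Beltrami coefficient $\kappa$ is invariant and supported on $K_A$.

For $|s|\,\|\kappa\|_\infty<1$, the map $w^{s\kappa}$ conjugates $P_A$ to some $P_{A(s)}$, with $A(s)\in\mathcal P$ holomorphic in $s$, and
$$G(\mu,A(s))=w^{\mu^A+s\kappa}\circ e_A .$$
Suppose $A'\ne A$. Then $s\mapsto A(s)$ is open, so $\hc(\la_j)=A(s_j)$ with $s_j\to1$. Passing to the limit in \eqref{fibre} gives $G(\mu_\la,A')=T_\la$. Hence $A'=A$, a contradiction.

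For $A$ near a point $A_1\in\operatorname{int}\mathcal M$, the motion $e_Ae_{A_1}^{-1}$ lifts to a conformal holomorphic motion of the whole basin. Extend it to $\Ch$, with coefficient $\kappa_A$. Then $G(\mu,A)=w^{\mu^{A_1}+\kappa_A}\circ e_{A_1}$ is holomorphic in $(\mu,A)$. So the graph of the continuous map $\hc$ is analytic there, and $\hc$ is holomorphic.
\end{proof}

The function $A\mapsto\phi_A(-1)$ is nowhere locally constant on $\mathcal P\setminus\mathcal M$. Indeed, a constant integer value would give an identity $P_A^i(-1)=P_A^j(1)$ for all $A$, and this fails at $A=1$. A non-integer value can be changed by a small quasiconformal deformation of the cylinder $\C/\Z$.

Call $A\in\mathcal P\setminus\mathcal M$ \emph{regular} if $P_A^j(-1)\in e_A(Q)$ for some $j$, and $\xi(A)=e_A^{-1}(P_A^j(-1))$ has nonzero derivative. By the previous paragraph, the other points of $\mathcal P\setminus\mathcal M$ lie in a locally finite union of smooth arcs and points. Let $c_\la$ be the critical point of $f_\la$. Over the regular set we have
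\begin{equation}\label{out}
T_\la\bigl(\xi(\hc(\la))\bigr)=f_\la^j(c_\la).
\end{equation}

\begin{prop}\label{deg}
Over a one-dimensional base, $\hc$ is either constant, or discrete and open with positive local degrees. In the second case it is locally injective off a discrete set.
\end{prop}

\begin{proof}
If $\hc$ is not constant, its fibres are discrete by \eqref{fibre}. Take a small disc $N$ about $\la$, such that $\ov N$ contains no other point of the fibre of $\la$. A finite-to-one map of a closed disc does not lower topological dimension. So $\hc(N)$ has interior points arbitrarily near $\hc(\la)$.

Among these there is one which is regular or lies in $\operatorname{int}\mathcal M$. All its preimages have positive local degree, by \eqref{out} and (T2), or by Proposition \ref{cont}. So the local degree at $\la$ is positive, and $\hc$ is open. The last assertion is Sto\"{\i}low's theorem.
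\end{proof}

\subsection{Joining a family to the model}

From now on the base is a plane domain and the tubing is admissible. Put $k(\la)=\|\mu_\la\|_{L^\infty(Q)}$, a continuous function of $\la$.

\begin{prop}\label{join}
Let $A_0=\hc(0)\in\mathcal M\setminus\{2\}$, and let $r>1$ satisfy $r\,k(0)<1$. There is a family of pinched maps with a holomorphic tubing over a bidisc $\{|t|<r,\ |s|<\epsilon\}$, whose straightening $\hc(t,s)$ satisfies
$$\hc(t,0)=A_0,\qquad\hc(0,s)=A_0+s,\qquad\hc(1,s)=\hc(s).$$
\end{prop}

\begin{proof}
Put $P=P_{A_0}$. We transport the model by $e_{A_0}$, and keep the names $E,\Pi,W,W',Q,C$ in the plane of $P$. The critical value $v=A_0-2$ lies in $W'$.

\emph{Step 1.} We construct, for small $s$, a holomorphic family of quasiconformal maps $\Theta_s$ of $\Ch$ such that:
\begin{itemize}
\item $\Theta_0=\Psi_0^{-1}$, $\Theta_s=T_s$ on $E$, and $\Theta_s(v)=f_s(c_s)$;
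\item $f_s\Theta_s=\Theta_sP$ on $W'$ near $\infty$.
\end{itemize}
S\l odkowski's theorem gives a family with the properties in the first line. Let $N=W\cap\{\re(z/A_0)<-R\}$, with $R$ large. Let $N'\subset N\cap W'$ be its preimage at $\infty$, which is cut off from $W'$ by a crosscut $\ell'$.

Keep $\Theta_s$ on $E\cup(\ov{W'}\setminus N)$, and redefine it on $\ell'$ as $f_s^{-1}\Theta_sP$. For small $s$ this is still injective, so we can extend it again to $\Ch$. Now $f_s$ maps $\Theta_s(N')$ univalently onto $\Theta_s(N)$, and every orbit in $N'$ eventually leaves $N'$. Redefine $\Theta_s$ on $N'$ by successive pullbacks. The result is injective and holomorphic in $s$, hence quasiconformal.

\emph{Step 2.} Let $\kappa_s^1$ be the Beltrami coefficient of $\Theta_s$ on $W$. Extend it to $\Pi$ using the Fatou coordinate $\tau$, as follows. Where $|\im\tau|$ exceeds a large constant, continue periodically its values on $(\Sigma-1)\setminus\Sigma$. Elsewhere in $\Pi$, set it to zero. Then $\kappa^1_s$ is holomorphic in $s$ and $P$-invariant in a full neighbourhood of $\infty$. Also $\kappa^1_0$ has norm $k(0)$, vanishes on $K_{A_0}$, and satisfies $P^*\kappa_0^1=\kappa_0^1$ on $W'$.

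The same construction for the family $P_{A_0+s}$, with its conformal tubing, gives $\kappa^0_s$. This vanishes on $E$, and $\kappa_0^0=0$. For $|t|\le r$ and small $s$, put
$$\kappa=t\kappa_s^1+(1-t)\kappa^0_s,\qquad \kappa'=\begin{cases}P^*\kappa&\text{on }W',\\ \kappa&\text{on }E.\end{cases}$$
Both have norm less than $1$. They agree on the interior $O$ of $E\cup N'$, which contains a neighbourhood of $\infty$.

Let $w_2=w^{\kappa'}$. Let $w_1$ be $w^\kappa$ followed by the affine map which makes $u=w_1w_2^{-1}$ of the form $z+O(1/z)$ at $\infty$. The map $u$ is conformal on $w_2(O)$, and it is the identity when $s=0$. By (T1),
$$f_{t,s}=w_1Pw_2^{-1}:w_2(W')\to w_1(W)$$
is holomorphic in all variables.

\emph{Step 3.} Take a Lipschitz function $\rho$ which is $1$ on $\ov\Pi$ and $0$ off $\ov\Pi\cup C$, with gradient supported in the middle half of the collar. Set
$$T_{t,s}=w_2+\rho\,(w_1-w_2)=\bigl(\mathrm{id}+(\rho\circ w_2^{-1})(u-\mathrm{id})\bigr)\circ w_2 .$$
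We claim that $\rho\circ w_2^{-1}$ is uniformly Lipschitz. On compact parts of $C$ this follows from Schauder estimates, because $\kappa'=t\mu_s$ is smooth there.

Near $\infty$, the map $w_2$ conjugates $P$ to a holomorphic germ, which is again simple parabolic. So the germ is $z+A'+O(1/z)$, with $A'\neq0$ continuous in $(t,s)$. Hence $|w_2(Pz)-w_2(z)|$ is bounded below, while $|Pz-z|$ is bounded above. By quasisymmetry, $w_2$ sends discs of a fixed radius near $\infty$ to sets of diameter bounded below. Since $w_2$ is conformal on the ends of $C$, Koebe's theorem bounds $|w_2'|$ from below on the support of $\nabla\rho$. This proves the claim.

As $s\to0$, both $u-\mathrm{id}$ and its derivative tend uniformly to $0$ on $w_2(\operatorname{supp}\rho)$. So for small $s$ the first factor of $T_{t,s}$ is a bi-Lipschitz homeomorphism. The map $T_{t,s}$ is holomorphic in $(t,s)$, and it equals $w_1$ on $\ov\Pi$ and $w_2$ on $\ov{W'}$. Thus $f_{t,s}$ is a pinched map with tubing $T_{t,s}$.

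\emph{Step 4.} For $s=0$, the map $T_{t,0}=w_2$ is a hybrid conjugacy, and \eqref{fibre} gives $\hc(t,0)=A_0$. In particular there is a fixed point in $V'$, which persists for small $s$.

For $t=1$, the map $\iota=w_1\Theta_s^{-1}$ is conformal on $V_s$. Since $\Theta_s$ matches critical values, it lifts on $W'$. Let $\Theta_s'$ be this lift, extended by $T_s$ on $E$. Then $\iota\Theta'_s$ has coefficient $\kappa'$ and equals $w_1$ on $O$. By the normalization of $u$, it is $w_2$. Therefore $f_{1,s}=\iota f_s\iota^{-1}$, and $T_{1,s}=\iota T_s$ on $E$. So $\hc(1,s)=\hc(s)$. The same argument for $t=0$ gives $\hc(0,s)=A_0+s$.
\end{proof}

\subsection{Quasiregularity}

\begin{teor}\label{qr}
For an admissible tubing, $\hc$ is constant or locally quasiregular, and $|\bar\partial\hc|\le k(\la)\,|\partial\hc|$ almost everywhere.
\end{teor}

\begin{proof}
Assume that $\hc$ is not constant. Isolated points are removable. So by Proposition \ref{deg} we may work near a parameter, say $0$, at which $\hc$ is injective and $A_0=\hc(0)\ne2$.

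Suppose $A_0\notin\mathcal M$. Differentiating \eqref{out} with respect to $\bar\la$ gives the inequality over the regular set. The remaining arcs and points are removable for the local inverse of $\hc$.

Suppose $A_0\in\mathcal M$, and take the family of Proposition \ref{join}. The analytic set $\{\hc=A_0\}$ contains the line $s=0$ and is not the whole bidisc. Its other components meet this line in a discrete set $Z$. Off $Z$, the local degree of $\hc(t,\cdot)$ at $s=0$ is locally constant, hence constant. By positivity of local degrees, the set
$$\mathcal T=\{t:\hc(t,\cdot)\text{ is injective near }0\}$$
is open. It contains $0$ and $1$. So the constant degree is one, and $\mathcal T$ is the disc $|t|<r$ minus a discrete set.

Let $\mathcal T'\Subset\mathcal T$ be a domain containing $0$ and $1$. For $t\in\mathcal T'$ and $A$ in a small disc about $A_0$, the equation $\hc(t,s)=A$ has a unique small solution $s_t(A)$. It is continuous in $t$ and has an analytic graph, so it is holomorphic in $t$. It is injective in $A$, and $s_0(A)=A-A_0$. Thus $s_t$ is a holomorphic motion. It is quasiconformal, with coefficient $\nu_t$ holomorphic in $t$ and $\nu_0=0$. In particular $s_1=\hc^{-1}$ is quasiconformal near $A_0$.

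Let $k'$ be the essential upper limit of $|\nu_1|$ at $A_0$. Choose functions $\varphi_j$ of $L^1$-norm one, with supports shrinking to $A_0$, such that $\int\nu_1\varphi_j\to k'$. The functions $t\mapsto\int\nu_t\varphi_j$ are holomorphic and bounded by $1$, on domains which exhaust $\mathcal T$. A subsequence converges on $\mathcal T$. By Riemann's removable singularity theorem, the limit extends to the whole disc $|t|<r$. It vanishes at $0$, so Schwarz's lemma gives $k'\le1/r$. Letting $1/r$ decrease to $k(0)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{local}, \ref{str} and \ref{uniq}, near each point of $\Lambda$ we have $M_f=\hc^{-1}(\mathcal M)$, and $\chi=1-\hc^2$ on $M_f$. In particular $M_f$ is closed in $\Lambda$. If $\hc$ is constant near some point of $M_f$, then the interior of the corresponding fibre of $\chi$ is open and closed, so $\chi$ is constant. Otherwise Theorem \ref{qr} and Proposition \ref{cont} apply to $g=1-\hc^2$.

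For a proper family, $\chi$ is a nonconstant proper map to $M_1\setminus\{1\}$. Its fibres are finite. The number of their points, counted with local degrees, is locally constant, hence constant.
\end{proof}

\begin{remark}
For a nice family, \cite{L2} extends $\chi$ to a branched map on $\Lambda$, which off $M_f$ is quasiregular with dilatation bounded on compact subsets of $\Lambda$. By Theorem \ref{A} and (T3), that extension is itself locally quasiregular on all of $\Lambda$.
\end{remark}

\section{Extension to the root}\label{ext}

We now consider an unfolding \eqref{normal} which satisfies (R1). We bend the ends so that $\alpha<2\pi k/m$.

\subsection{The model flow}

Along the vector field $X_\la(z)=z^{k+1}(\la-z^m)$, the function
$$I(Y)=\int_0^Y\frac{y^{n-1}\,dy}{1-y^m},\qquad Y=\eta/z,$$
grows at the constant rate $\eta^n$. Let $Y(x)\sim(nx)^{1/n}$ be its local inverse, defined on the Riemann surface of $\log x$.

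\begin{prop}\label{flat}
Let $|\vartheta|\le\pi/2$. Then $Y(x)$ continues analytically to narrow sectors about the rays $\arg x=\vartheta\pm(\pi+\alpha)$. The images $\Gamma_\pm$ of these rays are disjoint simple arcs from $0$ to $\infty$, which avoid the $m$-th roots of unity. Of the two regions they bound, one contains $Y=1$ and has opening $2(\pi+\alpha)/n$ at $0$ and $2\alpha/k$ at $\infty$.
\end{prop}

\begin{proof}
In the variable $Y^m$, the map $I$ is a Schwarz--Christoffel integral. It sends the sector $0<\arg Y<\pi/m$ to the strip $0<\im x<\pi/m$, with the sector $\pi\le\arg x<\pi+\pi k/m$ attached along the negative axis. By reflection we obtain the flat metric $|dI|$ on the whole plane. Each $m$-th root of unity lies in a half-cylinder, bounded by a geodesic loop at $Y=0$. The complement $\mathcal O$ of the closed half-cylinders consists of $m$ half-strips alternating with $m$ sectors of angle $2\pi k/m$. It is like the exterior of a convex polygon with total turning $2\pi k$.

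The loop around $Y=1$ develops to the edge $[0,2\pi i/m]$, with $\mathcal O$ on its left. Our rays start at its lower and upper endpoints, in the directions $\nu_\pm=\vartheta+\pi\pm\alpha$. They point into $\mathcal O$, since $0<\alpha<2\pi k/m$.

A point of $\mathcal O$ has a distance $r$ to the polygon and an outward normal direction $\nu\in\R/2\pi k\Z$. Along either ray we have $|\nu-\nu_\pm|<\pi/2$ initially, $\nu$ moves monotonically to $\nu_\pm$, and $r'=\cos(\nu-\nu_\pm)$. So $r$ grows at least linearly. Hence the rays are simple and tend to $\infty$, and the same holds for nearby rays. The openings follow from $I\sim Y^n/n$ at $0$ and $I\sim-Y^k/k$ at $\infty$.

The values of $\nu$ on the two rays differ by less than $\pi+2\alpha<2\pi k$. So an intersection would lift to the universal cover of $\mathcal O$. There the rays and the edge would bound a flat triangle with base angles of sum $\pi+2\alpha$, which is impossible.
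\end{proof}

\begin{prop}\label{rootends}
For each $|\vartheta|\le\pi/2$ there is $\delta'>0$ such that end charts exist over $S_\vartheta=\{\la:|n\arg\eta-\vartheta|<\delta'\}$, for small $\la$. The pinched maps given by Proposition \ref{build} have $q_\la\in V'_\la$.
\end{prop}

\begin{proof}
Write $\tau=e^{a+ib}$. For $|b\mp\beta|\le2\delta$, set
$$L_0(a,b)=\log Y\bigl(e^{a+i(b\mp2\pi+\vartheta)}\bigr).$$
By Proposition \ref{flat}, for small $\delta$ this embeds two strips in $\C/2\pi i\Z$. As $a\to-\infty$, the function $L_0-a/n$ converges with all derivatives to a function of $b$. So does $L_0-a/k$ as $a\to+\infty$. At each end, the real part of the limit is one constant for both strips.

Extend $L_0$ to a smooth embedding of $\R\times[-\beta-2\delta,\beta+2\delta]$, across the region which does not contain $Y=1$. Do this with the same kind of asymptotics, the limits having constant real part and imaginary part of positive derivative. Then $L_0$ is bi-Lipschitz.

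Let $L_1$ be the convolution of $L_0$, in the variable $a$, with a narrow Gaussian. It is entire in $a$, has the same asymptotics, and is uniformly $C^1$-close to $L_0$. Take a cutoff function $\rho(b)$ supported in the two strips and equal to $1$ for $|b\mp\beta|\le\delta$, and put $L=\rho L_0+(1-\rho)L_1$. This function is holomorphic in $a$ for $|\im a|<\delta'$. If $\delta'$ is small, all the maps $(a,b)\mapsto L(a+iy,b)$ with $|y|<\delta'$ are uniformly $C^1$-close to $L_0$. So they are uniformly bi-Lipschitz. Define
$$\theta_\la(e^{a+ib})=\eta\,\exp\bigl(-L(a+n\log\eta-i\vartheta,\ b)\bigr).$$

The asymptotics at $-\infty$ give a limit $\theta_0$ as $\la\to0$, equal to $(n\tau)^{-1/n}$ on the bands. This proves (a) and (d). Since $\re L\ge a/n-O(1)$, we have $|\theta_\la(\tau)|=O(|\tau|^{-1/n})$, which completes (b).

On the bands $\theta_\la(\tau)=\eta/Y(\eta^n\tau)$, so $\theta_\la'=X_\la\circ\theta_\la$. There $Y$ stays away from the roots of unity, so $|\la-z^m|$ is comparable to $|\la|+|z|^m$. By \eqref{normal},
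$$F_\la(z)-z=X_\la(z)(1+o(1)).$$
The map $\theta_\la$ is univalent on discs of radius comparable to $|\tau|$. So Koebe's theorem gives (c), after narrowing the bands.

Finally $\eta/q_\la\to1$, so $q_\la\in V_\la$. Being fixed, it lies in $V'_\la$.
\end{proof}

\subsection{The straightening map near the root}

\begin{prop}\label{sector}
For each $\epsilon>0$, if $A\ne0$ is small and $\re A^2\le-\epsilon|A|^2$, then $1-A^2\notin M_1$.
\end{prop}

\begin{proof}
Let $U(z)=\log|(1+Az)e^{-Az}|$, and note that $U(z)\le|Az|^2/2$. The identity $1+AP_A(z)=(1+Az)(1+A/z)$ gives
$$U(P_A(z))\ge U(z)-\re A^2-|A/z|^2\ge U(z)+\epsilon|A|^2/2$$
for $|z|\ge R=\sqrt{2/\epsilon}$ and small $A$. The orbits of $\pm1$ under $P_0$ are real and unbounded. Fix $j$ such that $x=P_0^j(\pm1)$ has $\epsilon x^2>2R^2$. For small $A$,
$$U(P_A^j(\pm1))=-\re(A^2)x^2/2+o(|A|^2)>|AR|^2/2 .$$
So from time $j$ on, both critical orbits stay in $|z|>R$, and $U$ tends to $+\infty$ along them. Both lie in the parabolic basin.
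\end{proof}

\begin{prop}\label{rootchart}
There is a quasiconformal homeomorphism $H$ of $\C$ with $H(0)=1$ and the following property. For every $B\in M_1\setminus\{1\}$ near $1$, the parameter $\la=H^{-1}(B)$ lies in one of the sectors $S_\vartheta$, and the pinched restriction of $F_\la$ is hybrid equivalent to $P_A$ with $1-A^2=B$.
\end{prop}

\begin{proof}
Finitely many sectors $S_\vartheta$, including $S_{\pm\pi/2}$, cover $|n\arg\eta|\le\pi/2$. On overlaps the filled Julia sets agree, by Remark \ref{same}. We use $\omega$ as the parameter, and put $b=\hc^2$ on $S_{\pm\pi/2}$.

The point $q_\la$ is the only fixed point in $V'_\la$, and hybrid conjugacies preserve attracting multipliers. Hence
\begin{equation}\label{main}
|1-b|<1\iff|1-\omega|<1,\quad\text{and then }b=\omega .
\end{equation}
Extend $b$ by $b=\omega$ on the disc $|1-\omega|<1$. By Theorem \ref{qr} and Proposition \ref{build}, $b$ is $K$-quasiregular and zero-free on a truncated sector $|\arg\omega|<\pi/2+\delta$, for some $K$ and $\delta>0$.

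The rescalings $b(r\omega)/r$ omit $0$ and $\infty$, and they take the value $1$ only at $1$. So they form a normal family as $r\to0$. Every limit is $K$-quasiregular, omits $0$ and $\infty$, and is the identity on the right half-plane. By \eqref{main} and Hurwitz's theorem, it sends no other point into that half-plane. Being open, it has local degree one on the imaginary axis, and it sends points with $\re\omega<0$ to points with negative real part.

It follows that $b(\omega_j)/\omega_j\to1$ whenever $\omega_j\to0$ and $\limsup|\arg\omega_j|\le\pi/2$. Suppose $b(\omega_j)=b(\omega_j')$ for two such sequences. Then $\omega'_j/\omega_j\to1$, and local degree one in the limit forces $\omega_j=\omega_j'$ for large $j$. So for some $\delta_1,\epsilon_1>0$, the map $b$ is injective on $\{|\arg\omega|\le\pi/2+2\delta_1,\ |\omega|\le2\epsilon_1\}$, and $|b(\omega)|$ is comparable to $|\omega|$ there.

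Let $Z=\{|\arg\omega|\le\pi/2+\delta_1,\ |\omega|\le\epsilon_1\}$, and set $b(0)=0$. Suppose $\omega,\omega'\in Z$ and $|\omega-\omega'|$ is comparable to $\max(|\omega|,|\omega'|)$. Then $|b(\omega)-b(\omega')|$ is comparable to $|\omega-\omega'|$, by compactness of the rescalings. At smaller scales, the interior distortion theorem for quasiconformal maps applies. So $b$ is quasisymmetric on $Z$.

The map $\omega\mapsto\la$ is asymptotic to a power with exponent $m/n<1$, and it is quasisymmetric on $Z$ for the same reasons. Since $Z$ is a quasidisc, both maps extend to quasiconformal homeomorphisms of $\C$. Define $H$ by $H(\la(\omega))=1-b(\omega)$.

By compactness of the rescalings, $b$ sends the sides of $Z$, near $0$, outside some sector $|\arg b|\le\pi/2+\delta_2$ with $\delta_2>0$. So $b(Z)$ contains this sector near $0$. By Proposition \ref{sector}, it contains $1-B$ for all $B\in M_1$ near $1$.
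\end{proof}

\subsection{Gluing}

\begin{prop}\label{glue}
Let $\chi:X\to X'$ be a homeomorphism between full continua in $\C$ with nonempty interior. Suppose that near every point of $X$ it is the restriction of a quasiconformal embedding. Then it extends to a quasiconformal homeomorphism of $\C$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many such charts $g_i$, shrunk so that $g_i^{-1}(X')\subset X$. For $z\notin X$ near $X$, put $g(z)=g_i(z)$, using any chart which contains a disc of fixed radius about $z$. Extend $g$ by a constant to the remaining compact part of $\Ch\setminus X$. Give $\Ch\setminus X$ and $\Ch\setminus X'$ their hyperbolic metrics.

A hyperbolic ball of radius $2$ near $X$ lies in one chart. By the Schwarz lemma for quasiconformal maps, that chart sends the concentric unit ball to a set of bounded diameter. By Proposition \ref{disp}, a change of chart moves $g(z)$ a bounded distance. So $g$ is coarsely Lipschitz, and the inverse charts give a coarsely Lipschitz coarse inverse.

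Thus $g$ is a quasi-isometry between hyperbolic planes. Its boundary map is quasisymmetric, and the Beurling--Ahlfors extension gives a homeomorphism $\hat g$ at bounded distance from $g$. This map is quasiconformal or anti-quasiconformal, and we may assume that it fixes $\infty$.

Bounded hyperbolic distances become Euclidean small near $X'$. So $\hat g$ and $\chi$ together define a homeomorphism of $\C$. It preserves orientation, because it does so on the interior of $X$. By (T3) it is quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $H$ from Proposition \ref{rootchart}, and let $\mathcal N$ be a small connected punctured neighbourhood of $1$ in $M_1$. Let $\mathcal N'$ be the set of $B\in\mathcal N$ such that $\la=H^{-1}(B)$ lies in $\Lambda$, and $K_\la$ equals the filled Julia set $K^*_\la$ of the pinched restriction at the root. For such $B$ we have $\chi(\la)=B$, by Proposition \ref{uniq}. We show that $\mathcal N'=\mathcal N$.

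The set $\mathcal N'$ is not empty. Indeed, for the parameters in (R3), both $K_\la$ and $K_\la^*$ are the closure of the immediate basin of $q_\la$.

It is open. The sets $K^*_\la$ are upper semicontinuous, so the inclusion $K^*_\la\subset U'_\la$ persists. The parabolic points coincide as well, being the only multiple fixed point near the filled Julia set. Now Remark \ref{same} applies.

It is closed in $\mathcal N$. By properness, a limit parameter lies in $\Lambda$. The parabolic points and their iterated preimages depend continuously on $\la$ for both restrictions, so they agree in the limit. By Remark \ref{same}, so do the filled Julia sets.

This proves the first assertion. If $\mathcal D=1$, then $\chi$ extends to a homeomorphism from $X=M_f\cup\{\la_*\}$ onto $M_1$. So $X$ is a continuum, and it is full by Alexander duality. The local extensions of Theorem \ref{A} have degree one, and $H$ is a local extension at $\la_*$. Proposition \ref{glue} finishes the proof.
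\end{proof}

\subsection{The cubic family}

Let $\Lambda\ni i$ be the parameter wake of $C_a$ bounded by the external rays of angles $1/6$ and $2/6$. By \cite{L2}, it carries a proper nice family of degree one. We check that $a=0$ is a simple root.

With $z=-i\zeta$ and $\la=-ia$, the map becomes $F_\la(\zeta)=\zeta+\la\zeta^2-\zeta^3$. So (R2) holds with $k=m=1$.

Let $V=\{|\zeta|<2,\ |\arg\zeta|<\theta\}$, where $\pi/2<\theta<3\pi/4$. On the sides of $V$ we have $\theta<|\arg F_0|<3\theta-\pi<2\pi-\theta$, for a continuous choice of argument. On the circle we have $|F_0|\ge6$. So $F_0(\partial V\setminus\{0\})$ misses $\ov V$. The domain $V$ contains exactly one critical value. Hence the component $V'$ of $F_0^{-1}(V)$ containing $(0,1)$ has degree $2$, and $\ov{V'}\subset V\cup\{0\}$. Rounding the two outer corners gives (R1).

For small $\la>0$, the parameter $a=i\la$ lies in the hyperbolic component containing $i$, hence in $\Lambda$. The only fixed point other than $0$ is $q_\la=\la$, so it belongs to $K_\la$. This is (R3). Theorem \ref{B} and the symmetry $a\mapsto-a$ prove the first part of Corollary \ref{C}.

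\begin{remark}\label{cusp}
Reparametrize this family by $1/(\log a-c)$, where $c$ is a value omitted by $\log a$ on $\Lambda$. The family is still nice, proper and of degree one. But its main hyperbolic component now has a cusp, so it is not a quasidisc. Thus the conclusion of Theorem \ref{B} does not follow from properness alone.
\end{remark}

\subsection{The modular Mandelbrot set}

Let $\mathrm{Cov}$ send $Z$ to the other two solutions $Z'$ of $Z'^3-3Z'=Z^3-3Z$. Let $J_a$ be the M\"obius involution fixing $1$ and $a$, and put $\mathcal F_a=J_a\circ\mathrm{Cov}$. For $|a-4|<3$ or $a=7$, let $\Delta_a$ be the exterior of the circle through $1$ and $a$ with centre on $\R$. We recall the following from \cite{BL1,BL2,BL3}.
\begin{itemize}
\item The polynomial $Z^3-3Z$ is injective on $\C\setminus\Delta_a$. The map $\mathcal F_a:\mathcal F_a^{-1}(\ov{\Delta_a})\to\ov{\Delta_a}$ is two-to-one, and its domain lies in $\Delta_a\cup\{1\}$.
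\item $M_\Gamma$ is the set of these $a$ for which $\Lambda_{a,-}=\bigcap_j\mathcal F_a^{-j}(\ov{\Delta_a})$ is connected, that is, contains the critical value $J_a(2)$.
\item There is a homeomorphism $\chi:M_\Gamma\to M_1$ with $\chi(7)=1$, which assigns to $a$ the hybrid class of $\mathcal F_a$ on $\Lambda_{a,-}$.
\end{itemize}

So for $a\in M_\Gamma$ we have a pinched map with $V=\Delta_a$ and $p=1$. In the coordinate $y=1/(Z-1)$, the branch which fixes $p$ is
$$y\mapsto y+\frac{7-a}{3(a-1)}-\frac1{27y^2}+O(y^{-3}).$$
With $Z-1=-3z$ and $\la=(7-a)/(a-1)$, this has the form \eqref{normal} with $k=1$ and $m=2$. The disc $|a-4|<3$ becomes $\re\la>0$. Near $p$, the domain $\Delta_a$ is tangent to the half-plane $\re z>0$. So its ends are transverse to the translation in the coordinate $\tau$, and they can be bent to rays. For $a\ne7$ it contains no attracting direction, and for $a=7$ it contains exactly one.

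Only one hypothesis of straightness fails. The map is not holomorphic at the second preimage $-2$ of $p$, where the inverse branch is
$$\pi_\la(z)=-2+c_\la z^2e^{r_\la(z)},\qquad c_\la\neq0,\quad r_\la(0)=0.$$
Regularity at that point was used only in \eqref{zero}, which we replace as follows. Suppose that $\tilde\theta_\la$ are embeddings which satisfy (a) and (b), equal $\theta_\la^2$ on the bands, and fill the complement of the square of $V_\la$ near $0$. Near $0\in E$, put
$$T_\la=-2+c_\la\,\tilde\theta_\la(\tau)\,e^{r_\la(\theta_\la(\tau))},\qquad\tau=\phi_1(h(x)).$$
In logarithmic coordinates the last factor is a $C^1$-small perturbation. So these are uniformly quasiconformal embeddings, holomorphic in $\la$, and equal to $\pi_\la T_\la h$ near $\partial W'$. The rest of the proof of Proposition \ref{build} goes through, with the argument principle applied to $\mathcal F_a^{-1}$ on the double cover of $V_\la$.

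For $a\ne7$, the maps $\tilde\theta_\la$ exist because the opening $2\alpha$ of $V$ is less than $\pi$. At the root we repeat the proof of Proposition \ref{rootends} with $2L_0$ in place of $L_0$ on the two strips. For this, the squares of $\Gamma_\pm$ must be disjoint simple arcs, and the two openings must be less than $\pi$.

The openings are $2(\pi+\alpha)/3$ and $2\alpha$, as required. For $k=1$ and $m=2$, the surface $\mathcal O$ is a plane slit along a segment, and $Y\mapsto-Y$ is the half-turn about its midpoint. The rays $\Gamma_+$ and $-\Gamma_-$ leave the same endpoint in different directions, so they are disjoint. Each $\Gamma_\pm$ is disjoint from its own negative, because $r$ is strictly increasing along it. So the squares are disjoint simple arcs.

We thus have admissible tubings near each point of $M_\Gamma\setminus\{7\}$, and in the sectors at the root. These sectors lie in $\re\la>0$, because $m/n=2/3$. Theorem \ref{qr} and Proposition \ref{rootchart} apply.

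It remains to identify the resulting charts with $\chi$. The boundary of the pinched filled Julia set $K^*_a$ is the closure of the set of iterated $\mathcal F_a$-preimages of $1$. So it lies in the Jordan disc $\mathcal F_a^{-1}(\ov{\Delta_a})$, and hence so does $K_a^*$. By invariance, $K_a^*\subset\Lambda_{a,-}$. If $K^*_a$ is connected, it contains the critical value, so $a\in M_\Gamma$. Conversely, if $a\in M_\Gamma$, the hybrid conjugacy shows that $\Lambda_{a,-}$ is full and has the same boundary as $K^*_a$. So the two sets are equal, and by Proposition \ref{uniq} the charts extend $\chi$.

Since $\chi$ is a homeomorphism, the charts are locally injective, and $H$ agrees with $\chi$ on $M_\Gamma$ near $7$. Proposition \ref{glue} now completes the proof of Corollary \ref{C}.

\begin{thebibliography}{BLLM}
\bibitem[BR]{BR} L. Bers, H. L. Royden, Holomorphic families of injections, Acta Math. 157 (1986).
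\bibitem[BL1]{BL1} S. Bullett, L. Lomonaco, Mating quadratic maps with the modular group II, Invent. Math. 220 (2020).
\bibitem[BL2]{BL2} S. Bullett, L. Lomonaco, Dynamics of modular matings, Adv. Math. 410 (2022).
\bibitem[BL3]{BL3} S. Bullett, L. Lomonaco, Mating quadratic maps with the modular group III: the modular Mandelbrot set, arXiv:2010.04273.
\bibitem[BLLM]{BLLM} S. Bullett, L. Lomonaco, M. Lyubich, S. Mukherjee, Mating parabolic rational maps with Hecke groups, arXiv:2407.14780.
\bibitem[DES]{DES} A. Douady, F. Estrada, P. Sentenac, Champs de vecteurs polynomiaux sur $\C$, manuscript, 2005.
\bibitem[DH]{DH} A. Douady, J. H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. \'Ec. Norm. Sup. 18 (1985).
\bibitem[L1]{L1} L. Lomonaco, Parabolic-like mappings, Ergodic Theory Dynam. Systems 35 (2015).
\bibitem[L2]{L2} L. Lomonaco, Parameter space for families of parabolic-like mappings, Adv. Math. 261 (2014).
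\bibitem[LP1]{LP1} L. Lomonaco, C. L. Petersen, On quasi-conformal (in-)compatibility of satellite copies of the Mandelbrot set: I, Invent. Math. 210 (2017).
\bibitem[LP2]{LP2} L. Lomonaco, C. L. Petersen, On qc compatibility of satellite copies of the Mandelbrot set: II, arXiv:2504.16195.
\bibitem[Ly]{Ly} M. Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, Ann. of Math. 149 (1999).
\bibitem[PR]{PR} C. L. Petersen, P. Roesch, The parabolic Mandelbrot set, arXiv:2107.09407.
\bibitem[Ri]{Ri} S. Rickman, Removability theorems for quasiconformal mappings, Ann. Acad. Sci. Fenn. Ser. A I 449 (1969).
\bibitem[Sl]{Sl} Z. S\l odkowski, Holomorphic motions and polynomial hulls, Proc. Amer. Math. Soc. 111 (1991).
\end{thebibliography}

\end{document}
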